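\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[An explicit construction for $f(n,4,5)$]
{The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ by an explicit construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Cushman, Dudek and Pra\l{}at proved that $\frac56n+o(n)$ colors suffice to color the edges of $K_n$ so that no four vertices span fewer than five colors. We give a short, self-contained and deterministic proof. We color Bose's triple system so that the only violations are alternating $4$-cycles, and then remove all of these at once by a linear lift over the field with five elements.
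\end{abstract}

\maketitle

\section{Introduction}

The following variant of the Ramsey numbers goes back to Erd\H{o}s and Shelah~\cite{E75}.

\begin{definition}
An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors. The least number of colors in such a coloring is denoted by $f(n,p,q)$.
\end{definition}

Erd\H{o}s and Gy\'arf\'as~\cite{EG97} began the systematic study of this function. For $p=4$, Mubayi~\cite{M98,M04} gave constructions showing that $f(n,4,3)=n^{o(1)}$ and $f(n,4,4)\le n^{1/2+o(1)}$. The next case has linear growth: by~\cite{EG97},
\[
\frac56(n-1)\le f(n,4,5)\le n+O(1),
\]
where the lower bound had been stated earlier by Erd\H{o}s, Elekes and F\"uredi (see~\cite{E81}). Erd\H{o}s expected the upper bound to give the right coefficient, and Gy\'arf\'as leaned toward the lower one. Bennett, Cushman, Dudek and Pra\l{}at decided the matter in 2022.

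\begin{theorem}[\cite{BCDP}]\label{thm:main}
As $n\to\infty$,
\[
f(n,4,5)=\frac56n+o(n).
\]
\end{theorem}

Their proof analyzes a colored triangle removal process by the differential equation method, and treats the leftover edges with the Lov\'asz Local Lemma. Joos and Mubayi~\cite{JM} replaced the analysis of the process by an application of the conflict-free hypergraph matching theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} (see also Delcourt and Postle~\cite{DP}). Joos, Mubayi and Smith~\cite{JMS} shortened the deduction again, using a stronger matching theorem that also covers the leftover edges. All three proofs ultimately rest on a long analysis of a random greedy process. Here we prove Theorem~\ref{thm:main} by writing down a coloring and checking it.

\subsection{Proof overview}

Our construction has two phases. In the \emph{first phase} we color a complete graph $K_k$ of constant size with about $\frac56k$ colors. We meet every requirement of a $(4,5)$-coloring except one: we allow $4$-cycles that alternate between two colors. With this concession, a classical triple system does the job.

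In the \emph{second phase} we replace each vertex, and each color, by a copy of $\F_5^N$. Each coordinate comes with an orientation of $K_k$, and in that coordinate an edge receives the label
\[
(\text{value at its tail})+2\cdot(\text{value at its head})+\text{constant}.
\]
Around a directed $4$-cycle these labels satisfy a linear relation, and a suitable choice of constants makes the relation incompatible with alternation. So one coordinate removes one alternating cycle of $K_k$, and it creates no new ones. We give every alternating cycle its own coordinate. This makes $N$ large, but that costs nothing, since vertices and colors are multiplied by the same factor $5^N$.

Several ingredients are borrowed. The lower bound is from~\cite{EG97}. The plan of packing two-colored triangles, and the list of configurations to be avoided, are from~\cite{BCDP} (compare also~\cite{JM}). The triangles in our first phase are those of Bose~\cite{B39}. Coloring $xy$ by $x+y$ in a group of odd order is the classical way to avoid alternating $4$-cycles, and looking at the first coordinate where two vectors differ is a familiar device, used for example in~\cite{M98}. Finally, each color class of our second phase is a covering graph in the sense of~\cite{GT}, and coverings are a standard means of destroying short cycles. The contribution of this note is the way they are combined, in particular the lift in Proposition~\ref{prop:lift}.

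\subsection{Tools}

The proof uses no outside results. We compute in $\F_5$, where $2^2=-1$ and the nonzero squares are $\pm1$.

\subsection{Organization of the paper}

Section~\ref{sec:coloring} describes the structure of $(4,5)$-colorings, recalls the lower bound, and defines both phases. Section~\ref{sec:check} shows that the second phase produces a $(4,5)$-coloring. Section~\ref{sec:finish} chooses the parameters.

\section{The coloring}\label{sec:coloring}

A \emph{cherry} is a monochromatic path $bac$ with two edges. Its \emph{center} is $a$ and its \emph{base} is the edge $bc$. A $4$-cycle is \emph{alternating} if each of its edges has the same color as the opposite edge.

\begin{definition}
An edge-coloring of a complete graph is \emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} every component of every color class has at most two edges;
\item\label{A2} the base of a cherry is not an edge of any cherry, and the color of the base does not appear at the center; and
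\item\label{A3} distinct cherries have distinct bases.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:structure}
For $n\ge4$, an edge-coloring of $K_n$ is a $(4,5)$-coloring if and only if it is admissible and has no alternating $4$-cycle.
\end{lemma}

\begin{proof}
Consider a $(4,5)$-coloring. An alternating $4$-cycle, or a connected monochromatic graph with three edges, would lie in a $K_4$ with at most four colors. So neither occurs, and \ref{A1} holds. If \ref{A2} or \ref{A3} failed at a cherry $bac$, there would be a fourth vertex $d$ such that two of the edges $bc,da,db,dc$ share a color. Then $\{a,b,c,d\}$ would span at most four colors.

Conversely, consider four vertices in an admissible coloring with no alternating $4$-cycle. If they span no cherry, then a color can repeat only on two disjoint edges. Two such repetitions would form an alternating $4$-cycle, so there are at least five colors. Otherwise they span a cherry $bac$; call the fourth vertex $d$. By \ref{A1}, none of $bc,da,db,dc$ has the color of the cherry. By \ref{A2}, the color of $bc$ differs from those of $da,db,dc$. The edges $db$ and $dc$ have different colors by \ref{A3}. Finally, the color of $da$ differs from those of $db$ and $dc$, since by \ref{A2} neither $ab$ nor $ac$ is a base. So again there are five colors.
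\end{proof}

For completeness we recall how the lower bound follows.

\begin{theorem}[\cite{EG97}]\label{thm:lower}
If $n\ge4$, then $f(n,4,5)\ge\frac56(n-1)$.
\end{theorem}

\begin{proof}
Take a $(4,5)$-coloring with $r$ colors, whose color classes have altogether $x_1$ one-edge components and $x_2$ cherries. Then $x_1+2x_2=\binom n2$ by \ref{A1}, and $x_1\ge x_2$ by \ref{A2} and \ref{A3}. Counting the pairs consisting of a vertex and a color that appears at it, we get
\[
rn\ge2x_1+3x_2\ge\frac53(x_1+2x_2)=\frac56n(n-1).\qedhere
\]
\end{proof}

\subsection{First phase}

We first match this bound asymptotically with colorings that are merely admissible.

\begin{lemma}\label{lem:bose}
Let $t\ge1$, let $q$ be an odd positive integer, and put $k=3^{t+1}q$. Then $K_k$ has an admissible coloring with at most $\frac56k+\frac32q$ colors.
\end{lemma}

\begin{proof}
Let $G=\Z_3^t\times\Z_q$ and $H=\{0\}\times\Z_q$. For $g\in G$, write $g_1,\dots,g_t$ for its coordinates in $\Z_3$. Take $G\times\Z_3$ as the vertex set. Every edge either has the form $(g,i)(h,i)$ or can be written uniquely as $(g,i)(g+u,i+1)$. Using three disjoint palettes, color as follows.
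\begin{enumerate}[label=(\roman*)]
\item The edge $(g,i)(h,i)$ gets color $g+h$.
\item If $u\in H$, the edge $(g,i)(g+u,i+1)$ gets color $(u,i)$.
\item If $u\notin H$, the edge $(g,i)(g+u,i+1)$ gets color $(\{u,-u\},g_j)$, where $j$ is the least index with $u_j\ne0$.
\end{enumerate}
The number of colors is at most $|G|+3q+\frac32(|G|-q)=\frac56k+\frac32q$.

The color classes of types (i) and (ii) are matchings. The class of the color $(\{u,-u\},s)$ is the union of the cherries with center $(g,i)$ and ends $(g\pm u,i+1)$, taken over all $(g,i)$ with $g_j=s$. The elements $g$, $g+u$, $g-u$ have the three distinct $j$th coordinates $s$, $s+u_j$, $s-u_j$. Hence a vertex determines its position in such a cherry, and then the cherry itself. So these cherries are vertex-disjoint, which proves \ref{A1}.

The base $(g+u,i+1)(g-u,i+1)$ is of type (i), so it is not an edge of a cherry. Its color is $2g$, which does not appear at $(g,i)$ because $g+h=2g$ forces $h=g$. This proves \ref{A2}. The base also determines $i$ and $2g$. Since $|G|$ is odd, it determines the center $(g,i)$, which proves \ref{A3}.
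\end{proof}

\subsection{Second phase}

The next statement says that alternating $4$-cycles can be removed almost for free.

\begin{prop}\label{prop:lift}
If $K_k$ has an admissible coloring with $r$ colors, then for every integer $N\ge k^4$,
\[
f(5^Nk,4,5)\le5^N(r+2).
\]
\end{prop}

We define the coloring here and check it in Section~\ref{sec:check}. Let $\chi$ be the given coloring of $K_k$. It has fewer than $k^4$ alternating $4$-cycles, so we can assign distinct indices in $\{1,\dots,N\}$ to them. For each $1\le j\le N$, choose an orientation $D_j$ of $K_k$ and a function $\gamma_j\colon E(K_k)\to\F_5$ such that
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} every cherry of $\chi$ is a directed path in $D_j$; and
\item\label{O2} if $j$ is assigned to the cycle $C$, then $C$ is a directed cycle in $D_j$, and $\gamma_j$ equals $1$ on one edge of $C$ and $0$ on all other edges.
\end{enumerate}
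This is possible. By \ref{A1}, the cherries are edge-disjoint, and adjacent edges of $C$ have different colors, so a cherry contains at most one edge of $C$. We may therefore orient $C$ first (if $j$ is assigned to a cycle), then complete each cherry to a directed path, and then orient the remaining edges arbitrarily.

For distinct vertices $a,b$ of $K_k$, let $\alpha_j(a,b)=1$ if $a\to b$ in $D_j$, and $\alpha_j(a,b)=2$ otherwise. For $x,y\in\F_5^N$, define $L_{ab}(x,y)\in\F_5^N$ by
\[
L_{ab}(x,y)_j=\alpha_j(a,b)\,x_j+\alpha_j(b,a)\,y_j+\gamma_j(ab),
\]
and note that $L_{ab}(x,y)=L_{ba}(y,x)$. For nonzero $v\in\F_5^N$, let $\sigma(v)\in\{1,-1\}$ be the square of the first nonzero coordinate of $v$, and note that $\sigma(-v)=\sigma(v)$.

Now take the complete graph on $V(K_k)\times\F_5^N$. Call the edge $(a,x)(b,y)$ \emph{outer} if $a\ne b$ and \emph{inner} if $a=b$. Using disjoint palettes for the two kinds of edges, give it the color
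\[
\begin{cases}
\bigl(\chi(ab),\ L_{ab}(x,y)\bigr)&\text{if it is outer},\\[2pt]
\bigl(\sigma(x-y),\ x+y\bigr)&\text{if it is inner}.
\end{cases}
\]
We call this coloring the \emph{lift}, and we say that $(a,x)$ lies \emph{over} $a$. The lift has $5^Nk$ vertices and at most $5^N(r+2)$ colors.

\section{Properties of the lift}\label{sec:check}

By Lemma~\ref{lem:structure}, the following two claims prove Proposition~\ref{prop:lift}.

\begin{claim}
The lift is admissible.
\end{claim}

\begin{proof}
The inner color classes are matchings. For an edge $ab$ of $K_k$ and a vector $s$, the pairs $(x,y)$ with $L_{ab}(x,y)=s$ form a perfect matching between the vertices over $a$ and those over $b$. So, over each edge or cherry that is a component of color $i$ in $\chi$, the edges of color $(i,s)$ form vertex-disjoint copies of that component. This proves \ref{A1}. It also shows that every cherry of the lift lies over a cherry of $\chi$, with center over center and base over base. Thus a violation of \ref{A2} in the lift would lie over a violation of \ref{A2} in $\chi$.

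For \ref{A3}, consider a cherry with base $(b,y)(c,z)$ and center $(a,x)$. Since $\chi$ satisfies \ref{A3}, the base determines $a$. Moreover, $L_{ab}(x,y)=L_{ac}(x,z)$. By \ref{O1} we have $\alpha_j(a,b)\ne\alpha_j(a,c)$ for every $j$, so this equation determines $x$.
\end{proof}

\begin{claim}\label{claim:cycles}
The lift has no alternating $4$-cycle.
\end{claim}

\begin{proof}
Suppose that the distinct vertices $(a,x),(b,y),(c,z),(d,w)$ form an alternating cycle in this order. Opposite edges are both inner or both outer. So, up to rotating the cycle, there are four cases.

\medskip\noindent\emph{Case 1: all four edges are inner.} Then $a=c$, $x+y=z+w$ and $z+y=x+w$. Subtracting gives $2(x-z)=0$. Hence $(a,x)=(c,z)$, a contradiction.

\medskip\noindent\emph{Case 2: $a=b\ne c=d$.} The two outer edges give $L_{ac}(x,w)=L_{ac}(y,z)$, that is,
\[
\alpha_j(a,c)(x_j-y_j)=\alpha_j(c,a)(z_j-w_j)\qquad\text{for every }j.
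\]
One coefficient is $1$ and the other is $2$, so squaring gives $(x_j-y_j)^2=-(z_j-w_j)^2$ for every $j$. Hence $\sigma(x-y)=-\sigma(z-w)$, and the two inner edges have different colors, a contradiction.

\medskip\noindent\emph{Case 3: all four edges are outer and $a=c$} (we allow $b=d$). Then $L_{ab}(x,y)=L_{ad}(z,w)$ and $L_{ab}(z,y)=L_{ad}(x,w)$. Subtracting gives
\[
\bigl(\alpha_j(a,b)+\alpha_j(a,d)\bigr)(x_j-z_j)=0\qquad\text{for every }j.
\]
The first factor is $2$, $3$ or $4$. Hence $(a,x)=(c,z)$, a contradiction.

\medskip\noindent\emph{Case 4: $a,b,c,d$ are distinct.} Then $abcd$ is an alternating $4$-cycle of $\chi$. Let $j$ be its index. Reversing the cycle if necessary, we have $a\to b\to c\to d\to a$ in $D_j$. The $j$th coordinates of the vectors in the four colors are therefore
\begin{align*}
\ell_1&=x_j+2y_j+\gamma_j(ab),&\ell_2&=y_j+2z_j+\gamma_j(bc),\\
\ell_3&=z_j+2w_j+\gamma_j(cd),&\ell_4&=w_j+2x_j+\gamma_j(da).
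\end{align*}
In the combination $(\ell_1-\ell_3)-2(\ell_2-\ell_4)$ the variables contribute $5x_j-5z_j=0$. Thus
\begin{equation}\label{eq:key}
(\ell_1-\ell_3)-2(\ell_2-\ell_4)=\gamma_j(ab)-2\gamma_j(bc)-\gamma_j(cd)+2\gamma_j(da).
\end{equation}
The left side is zero because the cycle is alternating. The right side is $\pm1$ or $\pm2$ by \ref{O2}, a contradiction.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lower}, only the upper bound remains. Fix $t\ge1$ and put $M=3^t$. Given a large $n$, let $N$ be the integer for which
\[
M\le\frac{n}{3M\cdot5^N}<5M.
\]
Let $q$ be the least odd integer that is at least this fraction, and put $k=3Mq$. Then $k\le15M^2$, while $N\to\infty$ with $n$. So $N\ge k^4$ once $n$ is large enough. Also
\[
n\le5^Nk\le n+6M\cdot5^N\le\Bigl(1+\frac2M\Bigr)n.
\]
Since $f(n,4,5)$ is nondecreasing in $n$, Lemma~\ref{lem:bose} and Proposition~\ref{prop:lift} give
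\begin{equation}\label{eq:final}
f(n,4,5)\le5^N\Bigl(\frac56k+\frac32q+2\Bigr)
\le\Bigl(\frac56+\frac7{6M}\Bigr)5^Nk
\le\Bigl(\frac56+\frac7{6M}\Bigr)\Bigl(1+\frac2M\Bigr)n.
\end{equation}
As $M$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{remark}
The proof in~\cite{JM} gives an error term $O(n^{1-\delta})$ for some $\delta>0$. We can recover this by letting cycles share coordinates. Independently for each $j$, choose $D_j$ uniformly among the orientations satisfying \ref{O1}, and choose $\gamma_j$ uniformly at random. Condition \ref{O2} was used only in Case~4. There it is enough that each alternating cycle $abcd$ of $\chi$ has some $j$ for which $a\to b\to c\to d\to a$ in $D_j$ and the right side of~\eqref{eq:key} is nonzero. No two edges of the cycle lie in a common cherry, so a given $j$ works with probability $\frac1{16}\cdot\frac45=\frac1{20}$. By the union bound, Proposition~\ref{prop:lift} holds whenever $N\ge80\ln k$, and in particular whenever $5^N\ge k^{129}$. Now let $M$ be the largest power of $3$ with $(15M^2)^{130}\le n$. Then $5^N>n/(15M^2)\ge k^{129}$, and \eqref{eq:final} yields
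\[
f(n,4,5)=\frac56n+O\bigl(n^{1-1/260}\bigr).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCDP}
P.~Bennett, R.~Cushman, A.~Dudek and P.~Pra\l{}at,
\emph{The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ --- so Gy\'arf\'as was right},
J. Combin. Theory Ser. B \textbf{169} (2024), 253--297.

\bibitem{B39}
R.~C.~Bose,
\emph{On the construction of balanced incomplete block designs},
Ann. Eugenics \textbf{9} (1939), 353--399.

\bibitem{DP}
M.~Delcourt and L.~Postle,
\emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings},
arXiv:2204.08981.

\bibitem{E75}
P.~Erd\H{o}s,
\emph{Problems and results on finite and infinite graphs},
in: Recent Advances in Graph Theory, Academia, Prague, 1975, 183--192.

\bibitem{E81}
P.~Erd\H{o}s,
\emph{Solved and unsolved problems in combinatorics and combinatorial number theory},
Congr. Numer. \textbf{32} (1981), 49--62.

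\bibitem{EG97}
P.~Erd\H{o}s and A.~Gy\'arf\'as,
\emph{A variant of the classical Ramsey problem},
Combinatorica \textbf{17} (1997), 459--467.

\bibitem{GJKKL}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev,
\emph{Conflict-free hypergraph matchings},
arXiv:2205.05564.

\bibitem{GT}
J.~L.~Gross and T.~W.~Tucker,
\emph{Topological Graph Theory},
Wiley, New York, 1987.

\bibitem{JM}
F.~Joos and D.~Mubayi,
\emph{Ramsey theory constructions from hypergraph matchings},
arXiv:2208.12563.

\bibitem{JMS}
F.~Joos, D.~Mubayi and Z.~Smith,
\emph{Conflict-free hypergraph matchings and coverings},
arXiv:2407.18144.

\bibitem{M98}
D.~Mubayi,
\emph{Edge-coloring cliques with three colors on all $4$-cliques},
Combinatorica \textbf{18} (1998), 293--296.

\bibitem{M04}
D.~Mubayi,
\emph{An explicit construction for a Ramsey problem},
Combinatorica \textbf{24} (2004), 313--324.

\end{thebibliography}

\end{document}
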